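\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\title[Essential Spectra on Trees: A Short Proof]{A Short Proof of the Essential Spectrum Formula on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuer, Denisov and Eliaz showed that the essential spectrum of a bounded Jacobi matrix on a regular tree is the closure of the union of the spectra of its $\RR$-limits, and that this fails on general graphs.

We give a short proof of their formula, valid on every tree of bounded degree. Vertices are grouped by their $r$-th ancestor, the Cauchy--Schwarz inequality is applied once, and the resulting loss is removed by taking powers. A few more lines show that the closure can be omitted. We also shorten their counterexample.
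\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite connected graph of bounded degree with a root $O$. Write $|v|=\dist(v,O)$, and let $B_r(v)$ be the closed ball of radius $r$ about $v$. A Jacobi matrix on $G$ is an operator on $\ell^2(G)$ of the form
\[
(Hf)(v)=\sum_{u\sim v}a_{u,v}f(u)+b(v)f(v),
\]
with bounded real coefficients and $a_{u,v}=a_{v,u}\ge0$. We allow zero weights because they can arise as limits of positive ones. Schr\"odinger operators are the case $a\equiv1$, and the adjacency operator $A_G$ has $a\equiv1$, $b\equiv0$.

The essential spectrum $\ess(H)$ is what remains of $\sigma(H)$ after the isolated eigenvalues of finite multiplicity are removed. On $\mathbb{N}$ and $\mathbb{Z}^d$ it is determined by the spectra of the limits of translates of $H$; see Last--Simon \cite{LaS} and the references there. Breuer, Denisov and Eliaz \cite{BDE} introduced the corresponding objects on graphs, the $\RR$-limits, which describe $H$ near vertices tending to infinity. The definition is recalled in Section~\ref{sec:limits}. Denote the set of $\RR$-limits of $H$ by $\RR(H)$.

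The following three results are Theorems 2, 3 and 4 of \cite{BDE}. The first is an inclusion that holds on every graph.

\begin{theorem}\label{thm:easy}
If $H$ is a Jacobi matrix on $G$, then $\sigma(L)\subseteq\ess(H)$ for every $L\in\RR(H)$.
\end{theorem}

The second says that the $\RR$-limits may miss part of the essential spectrum.

\begin{theorem}\label{thm:example}
For some connected graph $G$ of bounded degree, $\ess(A_G)$ is not contained in the closure of $\bigcup_{L\in\RR(A_G)}\sigma(L)$.
\end{theorem}

The third, which is our main concern, says that this cannot happen on a tree. It is proved in \cite{BDE} for regular trees.

\begin{theorem}\label{thm:main}
If $H$ is a Jacobi matrix on an infinite tree $T$ of bounded degree, then
\begin{equation}\label{eq:main}
\ess(H)=\overline{\bigcup_{L\in\RR(H)}\sigma(L)}.
\end{equation}
\end{theorem}

Our argument also gives the sharper statement anticipated in \cite{BDE}.

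\begin{theorem}\label{thm:closed}
Formula \eqref{eq:main} remains true without the closure.
\end{theorem}

\paragraph*{Remarks}
\begin{enumerate}
\item The proof of Theorem~\ref{thm:main} in \cite{BDE} uses a slowly varying partition of unity on annuli, a commutator inequality from \cite{LaS}, and a splitting of each annulus into subtrees. Theorems~\ref{thm:main} and~\ref{thm:closed} can also be obtained from the theory of limit operators on spaces with Yu's property~A \cite{Yu}, a class that contains trees. See \v{S}pakula--Willett \cite{SW}, and also \cite{Roe,Geo,HS}. In \cite{SW} the essential spectrum is controlled by a parametrix construction, and the closure is removed by the method of Lindner--Seidel \cite{LiS}. Thus it is the proofs, and not the statements, that are offered here as new.

\item The earlier proofs known to us all localize with a loss that is small, or at least independent of the range of the operator. The work lies in arranging this. We accept a loss of $\sqrt{2r+1}$ for an operator of range $r$, and such a bound is nearly immediate on a tree (Lemma~\ref{lem:tree}). It suffices because we apply it to high powers of one operator. No cutoff function, commutator, averaging over cuts or parametrix is needed. Beyond the spectral theorem, the only outside fact used for Theorems~\ref{thm:main} and~\ref{thm:closed} is Weyl's criterion.

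\item The ingredients have precedents. Lemma~\ref{lem:tree} is a weak form of the operator norm localization of Chen--Tessera--Wang--Yu \cite{CTWY}, who obtain a constant independent of the range from a sparsification of the space. Norm localization is applied to essential norms in \cite{HLS}. Chains of ancestors appear in the standard proof that trees have property~A, and a polynomial loss in the range is familiar from Haagerup's inequality \cite{Haa}. Ozawa \cite{Oza} showed that covers of subexponential multiplicity suffice for property~A. Detecting spectra through norms of quadratic polynomials is the method of Beckus--Bellissard \cite{BB}, and absorbing a subexponential factor by taking roots is the usual spectral radius trick.

\item We take $\RR$-limits along arbitrary sequences of vertices tending to infinity, as in \cite{BE}. In \cite[Section~2]{BDE} this is treated as equivalent to taking them along paths. The appendix shows that on trees this is so provided the paths are not required to be monotone, and that \eqref{eq:main} is false if they are.
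\end{enumerate}

Section~\ref{sec:limits} contains the definition of $\RR$-limits and their basic properties. Theorems~\ref{thm:easy}--\ref{thm:closed} are then proved in order in Sections~\ref{sec:easy}--\ref{sec:closed}. The counterexample in Section~\ref{sec:example} is not used elsewhere.

\section{$\RR$-Limits and Their Basic Properties}\label{sec:limits}

We write $K(u,v)$ for the matrix entries of an operator $K$, and $\chi_E$ for multiplication by the indicator function of a set $E$.

\begin{definition}\label{def:limit}
Let $|x_n|\to\infty$ in $G$. A Jacobi matrix $L$ on a graph $G'$ with root $O'$ is an \emph{$\RR$-limit of $H$ along $\{x_n\}$} if there are bijections $\gamma_n:V(G')\to V(G)$ such that
\begin{enumerate}
\item[(i)] for each $r\ge0$, $\gamma_n(B_r(O'))=B_r(x_n)$ for all large $n$;
\item[(ii)] $H(\gamma_nu,\gamma_nv)\to L(u,v)$ for all $u,v\in V(G')$.
\end{enumerate}
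\end{definition}

In the language of \cite{BDE}, $\gamma_n$ matches a coherent enumeration at $O'$ with one at $x_n$. Define unitaries $U_n:\ell^2(G')\to\ell^2(G)$ by $U_n\delta_u=\delta_{\gamma_nu}$. The next lemma is routine and has nothing to do with trees.

\begin{lem}\label{lem:limits}
Every sequence with $|x_n|\to\infty$ has a subsequence along which $H$ has an $\RR$-limit. If $L$ is an $\RR$-limit along $\{x_n\}$, then $U_n\to0$ weakly, $U_n^*HU_n\to L$ strongly, and for every polynomial $p$ and every $r$,
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\|p(H)\chi_{B_r(x_n)}\|=\|p(L)\chi_{B_r(O')}\|\le\|p(L)\|.
\end{equation}
\end{lem}

\begin{proof}
For each $n$, list the vertices of $G$ by nondecreasing distance from $x_n$. This gives a bijection $\gamma_n:\mathbb{N}\to V(G)$ and turns $A_G$ and $H$ into matrices indexed by $\mathbb{N}$. By a diagonal argument, all their entries and all the numbers $\#B_r(x_n)$ converge along a subsequence. The entries of $A_G$ and the sizes of the balls are integers, so each is eventually constant. Hence the limit of $A_G$ defines a graph $G'$ with root $1$ satisfying (i), and the limit of $H$ is the required $L$.

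Now let $L$ be any $\RR$-limit and let $u\in B_r(O')$. By (i), $|\gamma_nu|\to\infty$, so $U_n\to0$ weakly. Put $H_n=U_n^*HU_n$. For large $n$ the vector $H_n\delta_u$ is supported in the finite set $B_{r+1}(O')$, so it converges to $L\delta_u$ by (ii). Since $\|H_n\|=\|H\|$, we get $H_n\to L$ strongly, and therefore $p(H_n)\to p(L)$ strongly. For large $n$ we have $\|p(H)\chi_{B_r(x_n)}\|=\|p(H_n)\chi_{B_r(O')}\|$. As $\chi_{B_r(O')}$ has finite rank, \eqref{eq:local} follows.
\end{proof}

We shall use Weyl's criterion \cite[Theorem VII.12]{RS}: $\lambda\in\ess(H)$ if and only if there is an orthonormal sequence $\{f_n\}$ with $\|(H-\lambda)f_n\|\to0$.

\section{Proof of Theorem \ref{thm:easy}}\label{sec:easy}

\begin{proof}[Proof of Theorem \ref{thm:easy}]
Let $\lambda\in\mathbb{R}\setminus\ess(H)$. The orthogonal projection $P$ onto $\ker(H-\lambda)$ has finite rank, and there is $c>0$ such that $\|(H-\lambda)f\|\ge c\|f-Pf\|$ for all $f$. Take $f=U_ng$ with $g\in\ell^2(G')$. By Lemma~\ref{lem:limits}, $PU_ng\to0$, and in the limit $\|(L-\lambda)g\|\ge c\|g\|$. Since $L$ is self-adjoint, $\lambda\notin\sigma(L)$.
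\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

As in \cite{BDE}, we string together regular graphs of growing girth. With degree $5$, a crude norm bound replaces both the classification of the $\RR$-limits and the resolvent computation.

\begin{proof}[Proof of Theorem \ref{thm:example}]
For every $n$ there is a finite connected $5$-regular graph $G_n$ with no cycle of length at most $n$ \cite{ES}. Form $G$ by joining each $G_n$ to $G_{n+1}$ with one edge, using no vertex twice. All degrees in $G$ are at most $6$, and every cycle lies within a single $G_n$. The normalized indicator functions $f_n$ of the graphs $G_n$ are orthonormal, and $\|(A_G-5)f_n\|^2\le2/\#G_n\to0$. So $5\in\ess(A_G)$.

Fix $r$. When $|x|$ is large, $B_{r+1}(x)$ meets only graphs $G_n$ with large $n$, so it spans a tree. The adjacency matrix of this tree is $S+S^*$, where $(Sf)(v)$ is the value of $f$ at the parent of $v$ and $(Sf)(x)=0$. Each vertex has at most $6$ children, so $\|S\|\le\sqrt6$ and $\|A_G\chi_{B_r(x)}\|\le2\sqrt6$. By \eqref{eq:local}, every $\RR$-limit satisfies $\|L\chi_{B_r(O')}\|\le2\sqrt6$ for all $r$. Hence $\|L\|\le2\sqrt6<5$.
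\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Say that $K$ has \emph{range $r$} if $K(u,v)=0$ whenever $\dist(u,v)>r$. The tree structure enters only through the following lemma.

\begin{lem}\label{lem:tree}
If $K$ is a bounded operator of range $r$ on $\ell^2(T)$ and $E\subseteq V(T)$, then
\[
\|K\chi_E\|\le\sqrt{2r+1}\;\sup_{x\in E}\|K\chi_{B_{2r}(x)}\|.
\]
\end{lem}

\begin{proof}
Call the supremum $s$. Let $\pi v$ be the parent of $v$, with $\pi O=O$. Given $f$ supported in $E$, let $f_y$ be its restriction to $\{x:\pi^rx=y\}$. This set has diameter at most $2r$, so $\|Kf_y\|\le s\|f_y\|$.

If $\dist(x,v)\le r$, then $\pi^ix=\pi^jv$ for some $i,j\ge0$ with $i+j\le r$, and so $\pi^rx=\pi^{r-i+j}v$. Thus $(Kf_y)(v)=0$ unless $y$ is one of $v,\pi v,\dots,\pi^{2r}v$. The Cauchy--Schwarz inequality at each vertex $v$ now gives
\[
\|Kf\|^2\le(2r+1)\sum_y\|Kf_y\|^2\le(2r+1)s^2\|f\|^2.\qedhere
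\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the right side of \eqref{eq:main}. By Theorem~\ref{thm:easy}, it is a compact subset of $\ess(H)$. Conversely, let $\lambda\in\ess(H)$ and let $\{f_n\}$ be given by Weyl's criterion. Choose $M>\|H-\lambda\|$ and set
\[
q(t)=1-(t-\lambda)^2/M^2.
\]
On $\sigma(H)$ we have $0<q\le1$, with $q=1$ only at $\lambda$.

Fix $k\ge1$. The operator $q(H)^k$ has range $2k$, and $q(H)^kf_n-f_n\to0$ because $t-\lambda$ divides $q(t)^k-1$. Since $f_n\to0$ weakly, $\|q(H)^k\chi_E\|\ge1$ whenever $E$ has finite complement. By Lemma~\ref{lem:tree}, there are vertices $x$ arbitrarily far from $O$ with
\[
\|q(H)^k\chi_{B_{4k}(x)}\|\ge\frac1{4k+1}.
\]
Lemma~\ref{lem:limits} then gives an $\RR$-limit $L$ with $\|q(L)^k\|\ge1/(4k+1)$. Therefore
\[
\max_\Sigma q\ge(4k+1)^{-1/k}.
\]
Letting $k\to\infty$, we find $\max_\Sigma q=1$, that is, $\lambda\in\Sigma$.
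\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

In the proof just given, $L$ depends on $k$. To get one $\RR$-limit that serves for all $k$, we show that the unsuitable vertices carry little of the mass of $f_n$.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Keep $\lambda$, $f_n$ and $q$ as above, and let
\[
E_k=\bigl\{x:\|q(H)^k\chi_{B_{4k}(x)}\|\le k^{-2}\bigr\}.
\]
Using $q(H)^kf_n-f_n\to0$, taking adjoints, and applying Lemma~\ref{lem:tree}, we obtain
\[
\limsup_{n\to\infty}\|\chi_{E_k}f_n\|^2\le\|q(H)^k\chi_{E_k}\|^2\le\frac{4k+1}{k^4}\le\frac5{k^3}.
\]
Now $\sum_{k\ge3}5k^{-3}\le5/8$, while $\|f_n\|=1$ and $\chi_{B_N(O)}f_n\to0$ for each $N$. So for each $N\ge3$ there is a vertex
\[
x_N\notin B_N(O)\cup E_3\cup\dots\cup E_N.
\]
Let $L$ be an $\RR$-limit along a subsequence of $\{x_N\}$. By \eqref{eq:local}, $\|q(L)\|^k\ge k^{-2}$ for every $k\ge3$, so $\|q(L)\|\ge1$. Since $\sigma(L)\subseteq\sigma(H)$, this forces $\lambda\in\sigma(L)$.
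\end{proof}

\section{Appendix: Sequences and Paths}

Call $\{v_j\}$ a path to infinity if $v_j\sim v_{j+1}$ and $|v_j|\to\infty$. On a tree of bounded degree, every $\RR$-limit is attained along a subsequence of such a path. Indeed, given $|x_n|\to\infty$, pass to a subsequence along which, for each $R$, the ancestor of $x_n$ at distance $R$ from $O$ is eventually constant. The geodesic from $x_n$ to $x_{n+1}$ then avoids $B_{R-1}(O)$ for large $n$, and concatenating these geodesics gives the path. Theorems~\ref{thm:main} and~\ref{thm:closed} therefore hold for this definition too.

The formal definition in \cite{BDE} also asks that the distance from the starting point grow monotonically along the path. On a tree this leaves only geodesic rays, and these are too few. Take a ray $w_0,w_1,\dots$ in the $3$-regular tree $T$. For $n\ge1$ choose $y_n$ at distance $n$ from this ray, with nearest point $w_n$. Let $H=A_T+10\chi_Y$, where $Y=\{y_1,y_2,\dots\}$.

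Along any ray the distance to $Y$ tends to infinity. To see this, note that $\dist(w_m,Y)\ge m$, and that a ray which does not merge with $\{w_m\}$ ends up in a single side branch, containing at most one point of $Y$. So every $\RR$-limit along a ray has norm at most $3$. On the other hand, an $\RR$-limit along a subsequence of $\{y_n\}$ has a diagonal entry equal to $10$, so $\max\ess(H)\ge10$ by Theorem~\ref{thm:easy}. Formula \eqref{eq:main} must therefore be read with general sequences, which is also how the limit is extracted in the proof in \cite{BDE}.

\end{document}
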